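# The right coideal subalgebras of a quantized enveloping algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a semisimple Lie algebra and let $q$ be a nonzero element of an arbitrary field, not a root of unity. We classify all right coideal subalgebras of $U_q(\mathfrak g)$ whose intersection with the Cartan part is a Hopf algebra. This solves a problem of Heckenberger and Kolb. The answer is a bijection with explicit root-theoretic data and scalar parameters, and the proof is uniform in $\mathfrak g$.

## 1. Introduction

Let $U=U_q(\mathfrak g)$ be defined over a field $\Bbbk$ as in [J, Ch. 4], with $q$ not a root of unity. Write $\Phi,\Phi^+,\Pi,Q,W$ for the roots, positive roots, simple roots, root lattice and Weyl group. Put $q_\alpha=q^{(\alpha,\alpha)/2}$ and $m_{\alpha\beta}=-2(\alpha,\beta)/(\alpha,\alpha)$.

A *right coideal subalgebra* is a subalgebra $C$ with $\Delta(C)\subset C\otimes U$. We consider those for which $C\cap U^0$ is a Hopf algebra, that is,
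$$C\cap U^0=\Bbbk[L]:=\operatorname{span}\{K_\mu:\mu\in L\}$$
for a subgroup $L\subset Q$. By [Ma], these are the ones over which $U$ is faithfully flat. We do not treat the case where $L$ is only a monoid.

### Previous results

Kharchenko [Kh] classified the $C$ with $U^0\subset C\subset U^{\geq0}$ in type $B$, following [KL] in type $A$. He conjectured that there are always $|W|$ of them, and Heckenberger and Schneider [HS] proved this. Heckenberger and Kolb then treated $C\subset U^{\geq0}$ with arbitrary $L$ [HK1], and $C\subset U$ with $L=Q$ [HK2].

In [HK2] they proposed the general problem. It includes Letzter's quantum symmetric pairs [Le, Ko] and their generalizations [RV]. Vocke [V] obtained results on generators and treated $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. Lentner and Vocke [LV] constructed further families and call the general classification "a difficult open problem". To my knowledge it has remained open.

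### The classification

For a subgroup $L\subset Q$, let $p_L$ be the orthogonal projection of $\mathbb QQ$ onto $\mathbb QL$, and let $\theta_L=2p_L-1$. Put $\operatorname{Inv}(w)=\{\beta>0:w^{-1}\beta<0\}$. For a set $\Theta$ of pairwise orthogonal roots, put $s_\Theta=\prod_{\gamma\in\Theta}s_\gamma$.

A **datum** is a tuple $(L,w_+,w_-,\Theta,J)$, where $L\subset Q$ is a subgroup, $w_\pm\in W$, $J\subset\Pi$, and $\Theta\subset\operatorname{Inv}(w_+)\cup\operatorname{Inv}(w_-)$ is a set of pairwise orthogonal roots. With
$$z=w_+^{-1}s_\Theta w_-,\qquad \tau=-w_-^{-1}\theta_Lw_+,\qquad \vartheta=-z\tau,$$
we require:

* **(C1)** $\Theta\perp L$ and $\ell(z)=\ell(w_+)+\ell(w_-)-|\Theta|$.
* **(C2)** For $\alpha\in J$, we have $\tau\alpha\in\Pi$, $\;w_-\tau\alpha>0$, and $w_+\alpha-w_-\tau\alpha\in L$.
* **(C3)** For $\alpha\in J$ with $\vartheta\alpha\ne\alpha$, we have $z^{-1}\alpha>0$ and $z\tau\alpha>0$.
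* **(C4)** There are no $\alpha,\beta\in J$ with $m_{\alpha\beta}=1$ and $\vartheta\alpha=-\alpha-\beta$.

**Parameters** for a datum are scalars
$$\lambda_\gamma\in\Bbbk^\times\ \ (\gamma\in\Theta),\qquad c_\alpha\in\Bbbk^\times\ \ (\alpha\in J,\ \vartheta\alpha\neq\alpha),\qquad \sigma_\alpha\in\Bbbk\ \ (\alpha\in J,\ \vartheta\alpha=-\alpha),$$
such that for all $\alpha\ne\beta$ in $J$:

* **(P1)** If $\vartheta\alpha=-\beta$ and $m_{\alpha\beta}=0$, then $c_\alpha=c_\beta$.
* **(P2)** If $\vartheta\alpha=-\alpha$, $\vartheta\beta=-\beta$ and $m_{\alpha\beta}$ is odd, then
$$\sigma_\beta\prod_{\substack{1\le j\le m_{\alpha\beta}\\ j\text{ odd}}}\bigl(\sigma_\alpha^2-(2+q_\alpha^j+q_\alpha^{-j})c_\alpha\bigr)=0.$$

**Main Theorem.** *Fix a reduced expression for every element of $W$. The construction in §7 is a bijection from the set of data with parameters to the set of right coideal subalgebras $C\subset U$ for which $C\cap U^0$ is a Hopf algebra.*

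*The algebra $C$ attached to $(L,w_+,w_-,\Theta,J)$ satisfies $C\cap U^0=\Bbbk[L]$. For the modified product of §2, it has a PBW decomposition*
$$C\cong\Bbbk[x_1]\otimes\dots\otimes\Bbbk[x_n]\otimes U_J^+\otimes\Bbbk[L],\qquad n=\ell(w_+)+\ell(w_-).$$

Here $U_J^+$ is the algebra with generators indexed by $J$ and the quantum Serre relations. In §8 we recover the earlier classifications and show that $J=\Pi$ gives exactly the generalized Satake diagrams.

### Method

We change the product of $U$ so that coideals are described by two families of skew derivations. We then reflect $C$ together with the ambient algebra, in one family at a time. This reduces $C$ to a copy of $U_J^+\rtimes L$. The main point is that the reflected ambient algebras remain under control, even when we reflect at an element such as $E_\alpha K_\alpha^{-1}+\lambda K_\alpha^{-1}$ (Proposition 5.3).

Reflections of homogeneous coideal subalgebras come from [HS]. Our height grading develops an argument in [HK1]. Heisenberg doubles and modified products are used for symmetric pairs in [KY]. The use of two independent Weyl groups was suggested by the theory of Lagrangian subalgebras of $\mathfrak g\oplus\mathfrak g$ [Ka, EL].

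The proof uses only the following standard results from [J, Chs. 4, 6, 8]: the triangular decomposition, the PBW theorem, Lusztig's automorphisms, and nondegeneracy of the pairing of $U^+$ with $U^-$. We use nondegeneracy in this form:

**(ND)** An element of $U_J^+$ killed by all the standard skew derivations is a scalar.

## 2. Changing the product

Put $t_\mu=K_{-\mu}$, $e_\alpha=E_\alpha K_\alpha^{-1}$ and $f_\alpha=F_\alpha$. Then $\Delta(y)=y\otimes t_\alpha+1\otimes y$ for $y=e_\alpha,f_\alpha$.

For $a,b\in\{0,1\}$, let $U(a,b)$ be generated over $\Bbbk[Q]$ by the $e_\alpha,f_\alpha$. The relations are the quantum Serre relations in each family, together with
$$t_\mu e_\alpha=q^{-(\mu,\alpha)}e_\alpha t_\mu,\qquad t_\mu f_\alpha=q^{(\mu,\alpha)}f_\alpha t_\mu,$$
$$f_\beta e_\alpha-q^{-(\alpha,\beta)}e_\alpha f_\beta=\delta_{\alpha\beta}\frac{at_{2\alpha}-b}{q_\alpha-q_\alpha^{-1}}.$$

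Thus $U(1,1)=U$. The other three algebras are the associated graded algebras of $U$ when $(e_\alpha,f_\alpha,t_\alpha^{\pm1})$ have filtration degrees $(1,1,\pm1)$, $(0,0,\mp1)$ or $(1,1,0)$. The triangular decomposition identifies all four as vector spaces.

The coproduct formulas define algebra maps
$$\Delta:U(a,b)\to U(a,c)\otimes U(c,b),$$
and these are all the same linear map. Write $*_{ab}$ for the products and $\varepsilon$ for the counit of $U$. Then
$$u*_{ab}v=\sum (u_{(1)}*_{ac}v_{(1)})\,\varepsilon(u_{(2)}*_{cb}v_{(2)}).\tag{2.1}$$

**From now on all products are taken in $\mathcal H=U(1,0)$.** This algebra has two $Q$-gradings:

* the *degree*, with $|e_\alpha|=|f_\alpha|=\alpha$ and $|t_\mu|=\mu$;
* the *weight*, with $t_\mu at_\mu^{-1}=q^{-(\mu,\operatorname{wt}a)}a$.

The algebra $U(0,0)$ is graded by the number of occurrences of each $e_\alpha$ and each $f_\alpha$. Let $\xi_\alpha^+$ be the linear form equal to $1$ on all $t_\mu e_\alpha$ and zero on the other components. Define $\xi^-_\alpha$ likewise using $f_\alpha$, and put $\partial_\alpha^\pm=(\mathrm{id}\otimes\xi_\alpha^\pm)\Delta$. These operators on $\mathcal H$ satisfy:

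* **(D1)** $\partial^\pm_\alpha$ has degree $-\alpha$, and $\partial^\pm_\alpha(ab)=q^{\pm(\alpha,|b|)}\partial^\pm_\alpha(a)b+a\,\partial^\pm_\alpha(b)$.
* **(D2)** Each family satisfies the quantum Serre relations, and $\partial^+_\alpha\partial^-_\beta=q^{-(\alpha,\beta)}\partial^-_\beta\partial^+_\alpha$.
* **(D3)** Each element is killed by all sufficiently long words in the operators.

For (D2), the relations are skew-primitive, so they act as skew derivations, and they kill the generators. By (ND), the common kernel of the $\partial^-_\alpha$ is $U^{\geq0}$, and that of the $\partial^+_\alpha$ is $U^{\leq0}$.

**Lemma 2.1.** *The right coideal subalgebras of $U$ are exactly the degree-graded subalgebras of $\mathcal H$ stable under all $\partial_\alpha^\pm$.*

*Proof.* By (2.1), a right coideal is a subalgebra of $U$ if and only if it is a subalgebra of $\mathcal H$.

The projection onto degree $\mu$ is $(\mathrm{id}\otimes\pi_\mu)\Delta$, where $\pi_\mu$ takes the coefficient of $t_\mu$. The convolution products of the $\pi_\mu$ and $\xi_\alpha^\pm$ separate points of $U$, by (D3) and because the common kernel of all the operators is $U^0$. Hence a subspace is a right coideal exactly when it is graded and stable under the operators. ∎

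## 3. Reflections

Let $\Pi_+,\Pi_-$ be any two bases of $\Phi$, with sets of positive roots $P_+,P_-$.

A *differential algebra of shape $(\Pi_+,\Pi_-)$* is a degree-graded subalgebra $A\subset\mathcal H$ with operators $\partial^\pm_\alpha$, $\alpha\in\Pi_\pm$, satisfying (D1)–(D3). These need not be restrictions of the operators of $\mathcal H$. Put
$$A^\pm=\bigcap_\alpha\ker\partial_\alpha^\mp,\qquad A^0=A^+\cap A^-.$$
We call $A$ *admissible with group $L$* if $A^0=\Bbbk[L]$.

We state definitions and results for the sign $+$. Those for $-$ follow on exchanging the families and replacing $q$ by $q^{-1}$ and $\operatorname{wt}$ by $-\operatorname{wt}$. This section and Proposition 4.1 also apply to *one-sided* algebras, in which one family is omitted.

**Heights.** If $\Bbbk[L]\subset A^0$, then $A$ is stable under conjugation by $t_\mu$ for $\mu\in L$. It is therefore also graded by the *heights*
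$$h_L^\pm(a)=\pm p_L\operatorname{wt}a+(1-p_L)|a|,\qquad h_L^-=-\theta_Lh_L^+.$$
By (D1), $\partial_\alpha^\pm$ lowers $h_L^\pm$ by $\alpha$. Elements of $\Bbbk[L]$ have height zero.

In an admissible algebra, heights refer to its own group unless stated otherwise. "Homogeneous" refers to both degree and height. By (D3), some word in the operators sends any nonzero homogeneous element to a nonzero multiple of some $t_\mu$, $\mu\in L$.

**Slices.** A *slice of type $(+,\alpha)$* is an element $x$ of degree $\alpha\in\Pi_+$ with $\partial_\gamma^+x=\delta_{\alpha\gamma}$ for all $\gamma\in\Pi_+$. It is a *pure element* if also $x\in A^+$.

Suppose $A$ is admissible and has a pure element of this type. Its component of height $h^+=\alpha$ is again pure. We call this component $e$ *normalized*. The pure elements of this type are exactly
$$e+\lambda t_\alpha,\qquad \lambda\in\Bbbk,\quad\lambda=0\text{ unless }\alpha\in L.\tag{3.1}$$
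In particular, $e$ is unique.

Put $[a,b]=ab-q^{-(|a|,|b|)}ba$, extended bilinearly. For a slice $x$ of type $(+,\alpha)$, let $D_x(a)=[a,x]$. For the sign $-$, the corresponding $D_x(a)$ is a nonzero multiple of $[x,a]$.

The operator $D_x$ satisfies (D1) with sign $+$ and root $-\alpha$. For all $\gamma\in\Pi_+$,
$$\partial_\gamma^+D_xa=q^{(\alpha,\gamma)}\partial_\gamma^+(a)\,x-q^{-(\alpha,|a|)}x\,\partial_\gamma^+(a).\tag{3.2}$$
If $y$ is a slice of type $(+,\beta)$, with $\beta\ne\alpha$ and $m=m_{\alpha\beta}$, induction gives
$$\partial_\gamma^+D_x^ry=\delta_{\beta\gamma}k_rx^r,\qquad k_0,\dots,k_m\in\Bbbk^\times,\quad k_{m+1}=0.\tag{3.3}$$
Moreover, $D_x^{m+1}y$ is the Serre polynomial
$$S_{\alpha\beta}(x,y)=\sum_{r=0}^{m+1}(-1)^r\begin{bmatrix}m+1\\ r\end{bmatrix}_{q_\alpha}x^ryx^{m+1-r}.$$

**Lemma 3.1.** *Let $\partial$ be a locally nilpotent operator on a graded algebra $A$, satisfying (D1) for some root. Let $\partial x=1$, with $x$ homogeneous in degree. Then $A=\bigoplus_{r\ge0}x^r\ker\partial\cong\Bbbk[x]\otimes\ker\partial$, and $\partial$ is surjective.*

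*Proof.* For $r\geq1$ and $a\in\ker\partial$ of fixed degree, $\partial(x^ra)$ is a nonzero multiple of $x^{r-1}a$, since $q$ is not a root of unity. Induct on the order of nilpotence. ∎

Let $x$ be pure of type $(+,\alpha)$ in a differential algebra $B$. Put $N=\ker\partial_\alpha^+$, which is $D_x$-stable by (3.2). Define the *reflection*
$$R_xB=\{a\in N:D_x^ra=0\text{ for }r\gg0\}.$$
Give it the old operators $\partial^-$ and the new positive operators
$$\partial'_{-\alpha}=D_x,\qquad \partial'_{s_\alpha\beta}=(\partial_\alpha^+)^{m_{\alpha\beta}}\partial_\beta^+\quad(\beta\in\Pi_+\setminus\{\alpha\}).$$

**Proposition 3.2.**

(a) *$R_xB$ is a differential algebra of shape $(s_\alpha\Pi_+,\Pi_-)$.*

(b) *$(R_xB)^+=B^+\cap R_xB$ and $(R_xB)^-=B^-\cap\ker D_x$.*

(c) *If $A'\subset R_xB$ is a differential subalgebra, then $A=\bigoplus_rx^rA'$ is a differential subalgebra of $B$, and $R_xA=A'$.*

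*Proof.* (a) By the Serre relations, $\partial'_{s_\alpha\beta}$ preserves $N$. Property (D1) and the commutation with $\partial^-$ on $N$ follow directly from (D1) and (D2) for $B$.

To prove the new Serre relations, let $l_x,r_x$ be left and right multiplication by $x$, and put $\kappa_\mu a=q^{(\mu,|a|)}a$. Then
$$\partial_\beta^+l_x-l_x\partial_\beta^+=\delta_{\alpha\beta}\kappa_\alpha,\qquad \partial_\beta^+r_x\kappa_\alpha^{-1}-r_x\kappa_\alpha^{-1}\partial_\beta^+=\delta_{\alpha\beta}\kappa_\alpha^{-1}.$$
Consider the quantum group with base $\Pi_+$. Its subalgebra generated by $E_\alpha$ and all $K_\mu,F_\beta$ therefore acts on $B$ by
$$K_\mu\mapsto\kappa_\mu,\qquad F_\beta\mapsto\partial_\beta^+,\qquad E_\alpha\mapsto\frac{r_x\kappa_\alpha^{-1}-l_x}{q_\alpha-q_\alpha^{-1}}.$$

For $\beta\ne\alpha$ and $m=m_{\alpha\beta}$, define
$$Y_0=F_\beta,\qquad Y_{r+1}=F_\alpha Y_r-K_\alpha Y_rK_\alpha^{-1}F_\alpha.$$
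By induction, each $Y_r$ commutes with $l_x$. By [J, 8.14], $T_\alpha^{-1}F_\beta$ is a nonzero multiple of $Y_m$, and $T_\alpha^{-1}F_\alpha=-E_\alpha K_\alpha$.

These elements preserve $xB$. On $B/xB\cong N$ they induce nonzero multiples of $\partial'_{s_\alpha\beta}$ and $D_x$. Since $T_\alpha^{-1}$ is an automorphism, the new operators satisfy the Serre relations on $N$.

Since all $m_{\alpha\beta}\le3$, (D2) has the following consequence, for either the old or the new operators.

$(*)$ A word with $j$ letters equal to a given operator $\partial$ and $r$ other letters, where $j\geq3r$, is a combination of words ending in $\partial^{j-3r}$.

Thus all new operators preserve $R_xB$. It is a subalgebra by the Leibniz rule for $D_x$.

For $a\ne0$, let $o(a)$ be the largest number of letters other than $\partial_\alpha^+$ in a word in the old operators that does not kill $a$. Since $x$ is pure, $D_x$ does not increase $o$. The other new operators decrease it. Together with $(*)$, this proves (D3).

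(b), (c) For $a\in N$ and $\beta\neq\alpha$, write $\partial_\beta^+a=\sum_{r=0}^mx^rd_r(a)$ with $d_r(a)\in N$. In each degree, $d_m$ is a nonzero multiple of $\partial'_{s_\alpha\beta}$. Comparing coefficients in (3.2) gives, for $0\le r<m$,
$$q^{-(\alpha,|a|)}\bigl(q^{(r-m)(\alpha,\alpha)}-1\bigr)d_ra=d_{r+1}D_xa-q^{(\alpha,\beta)}D_xd_{r+1}a.$$
The scalar on the left is nonzero. Hence an element killed by $D_x$ and $d_m$ is killed by $\partial_\beta^+$, which gives (b).

Likewise, $A'$ is stable under every $d_r$, so $\partial_\beta^+A'\subset A$. Since $A'x\subset xA'+A'$, this gives (c). ∎

**Proposition 3.3.** *Let $x\in A$ be pure of type $(+,\alpha)$.*

(a) *If $A$ is admissible with group $L$ and $x$ is normalized, then $A=\bigoplus_rx^rR_xA$, and $R_xA$ is admissible with group $L$.*

(b) *Suppose $A=\bigoplus_rx^rR_xA$, and $R_xA$ is admissible with group $L$ and has no pure element of type $(+,-\alpha)$. Then $A$ is admissible with group $L$, and $x$ is normalized.*

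*Proof.* (a) Let $a\in\ker\partial_\alpha^+$ be homogeneous. If $D_x^ra\neq0$, some word sends it to a nonzero element of height zero. This word has at most $o(a)$ letters other than $\partial_\alpha^+$. By $(*)$, it has length at most $4o(a)$.

Thus $h^+(a)+r\alpha$ lies in a finite set independent of $r$. Hence $R_xA=\ker\partial_\alpha^+$. Finally, $D_x$ kills $\Bbbk[L]$, so Proposition 3.2(b) gives admissibility.

(b) The operator $D_x$ is locally nilpotent on $A^0$, with kernel $\Bbbk[L]$. If $A^0\neq\Bbbk[L]$, there is $a\in A^0$ of fixed degree with $D_xa=t_\mu$, $\mu\in L$. Then $t_{-\mu}a$ is pure of type $(+,-\alpha)$, a contradiction. The equations $D_xt_\mu=0$ for $\mu\in L$ say that $x$ has height $\alpha$. ∎

## 4. Roots and terminal algebras

Let $A$ be admissible with group $L$. Each height component of $A^\pm$ is a graded, hence free, $\Bbbk[L]$-module. Let $\operatorname{ch}A^\pm$ be the generating series of their ranks, using $h^\pm$.

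**Proposition 4.1.** *There is a unique set $\mathcal R_+(A)\subset P_+$ with*
$$\operatorname{ch}A^+=\prod_{\beta\in\mathcal R_+(A)}(1-X^\beta)^{-1}.$$
*It is an inversion set relative to $\Pi_+$. Moreover:*

(a) *For $\alpha\in\Pi_+$, a pure element of type $(+,\alpha)$ exists if and only if $\alpha\in\mathcal R_+(A)$. Reflection at the normalized one removes $\alpha$ from $\mathcal R_+$.*

(b) *Every sequence of successive reflections at normalized pure elements of sign $+$ is finite. For a maximal sequence $x_1,\dots,x_l$, the degrees of the $x_i$ enumerate $\mathcal R_+(A)$, and the monomials $x_1^{r_1}\cdots x_l^{r_l}t_\mu$, $\mu\in L$, form a basis of $A^+$.*

*Proof.* All heights in $A^+$ lie in $\mathbb N\Pi_+$, and the height zero part is $\Bbbk[L]$. A nonzero homogeneous element of $A^+$ of simple height becomes pure after multiplication by a unit of $\Bbbk[L]$. If $A^+\ne\Bbbk[L]$, such an element exists by (D3).

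Consider successive reflections as in (b). The degrees $\beta_i$ of the $x_i$ are the roots attached to a word in the simple reflections of $\Pi_+$. Each $x_i$ lies in $A^+$ and has height $\beta_i$, so $\beta_i\in P_+$. The word is therefore reduced, and the sequence is finite.

Proposition 3.3(a) gives the basis and the product formula. The product determines its factors. Part (a) follows. ∎

Call $A$ *terminal with group $L$* if $A^+=A^-=\Bbbk[L]$.

Let $B$ be a differential algebra with $\Bbbk[L]\subset B^0$, and put $\bar\alpha=-\theta_L\alpha$. Suppose
$$\alpha\in\Pi_+,\qquad\bar\alpha\in\Pi_-,\qquad\alpha-\bar\alpha\in L.\tag{4.1}$$
A *mixed element for $\alpha$* is a slice $b$ of type $(+,\alpha)$, with $h_L^+(b)=\alpha$, such that a scalar multiple of $t_{\bar\alpha-\alpha}b$ is a slice of type $(-,\bar\alpha)$.

For a subset $I$ of a base, write $\Phi_I^+=\Phi\cap\mathbb NI$.

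**Proposition 4.2.** *The terminal differential subalgebras $A\subset B$ with group $L$ correspond bijectively to families $(b_\alpha)_{\alpha\in I}$ of mixed elements, $I\subset\Pi_+$, such that $S_{\alpha\beta}(b_\alpha,b_\beta)=0$ for $\alpha\ne\beta$.*

*The algebra $A$ is generated by $\Bbbk[L]$ and the $b_\alpha$, and is isomorphic to $U_I^+\rtimes L$. As a one-sided algebra for the operators $\partial^-$, it has root set $\Phi^+_{\bar I}$.*

*Proof.* A family as stated generates over $\Bbbk[L]$ a differential subalgebra $A$. The surjection $U_I^+\rtimes L\to A$ intertwines the standard skew derivations with the $\partial^+$. By (ND), a nonzero kernel would meet $\Bbbk[L]$. So the map is an isomorphism, and $A^-=\Bbbk[L]$.

A normalized pure element of sign $+$ would be one of the $b_\alpha$, but these are not in $A^+$. Hence $A^+=\Bbbk[L]$. The last assertion follows from the PBW theorem and $h^-=-\theta_Lh^+$.

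Conversely, let $A$ be terminal. Forgetting $\partial^-$ gives a one-sided admissible algebra, with some root set $\mathcal R$. Put $I=\mathcal R\cap\Pi_+$. For $\alpha\in I$, let $b_\alpha$ be its unique slice of type $(+,\alpha)$ and height $\alpha$.

Each $\partial^-_\gamma b_\alpha$ lies in $A^-=\Bbbk[L]$. They are not all zero, since $A^+=\Bbbk[L]$. Comparing heights and degrees shows that (4.1) holds and $b_\alpha$ is mixed.

By (3.3), $S_{\alpha\beta}(b_\alpha,b_\beta)\in A^-=\Bbbk[L]$. Its height is nonzero, so it vanishes.

It remains to prove generation. Suppose $\partial_\gamma^+a\ne0$ with $a$ homogeneous. There is a word $u$ in the $\partial^-$ with $0\ne u\partial_\gamma^+a\in\Bbbk[L]$. Then $ua\ne0$ has height $\gamma$, so $\gamma\in I$.

Hence all heights in $A$ lie in $\mathbb NI$, and $\mathcal R\subset\Phi_I^+$. Comparing characters shows that $A$ equals its subalgebra $U_I^+\rtimes L$. ∎

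## 5. The reflected ambient algebras

An admissible algebra $B$ with group $M$ is *full* if $\theta_M\in W$ and:

* **(F1)** $\mathcal R_\pm(B)=P_\pm\cap\theta_MP_\mp$.
* **(F2)** For each normalized pure element $x$ of sign $\pm$, the operator $D_x$ is nonzero on $B^\mp$.
* **(F3)** $B$ has slices of all types.

The algebra $\mathcal H$ is full, with $M=Q$. Property (F2) holds because $[f_\alpha,e_\alpha]\ne0$.

**Lemma 5.1.** *Let $B$ be admissible with group $M$. Let $e$ be normalized pure of type $(+,\alpha)$, with $D_e\ne0$ on $B^-$. Then $D_e(B^-)=B^-$ and*
$$\mathcal R_-(B)=\mathcal R_-(R_eB)\sqcup\{\theta_M\alpha\}.$$
*If also $\theta_M\alpha\in\Pi_-$, then $[a,e]\in\Bbbk^\times t_{|a|+\alpha}$ for every nonzero homogeneous $a\in B^-$ with $h^+(a)=-\alpha$.*

*Proof.* The operator $D_e$ is locally nilpotent on $B^-$ and commutes with the $\partial^-$ up to scalars. Its image therefore contains some $t_\mu$, and hence $1$.

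Choose a homogeneous $y\in B^-$ with $D_ey=1$. Then $h^-(y)=\theta_M\alpha$. Lemma 3.1 gives surjectivity and $B^-=\bigoplus_ry^r(R_eB)^-$. Now compare characters.

If $\theta_M\alpha$ is simple, the height component containing $y$ has rank one over $\Bbbk[M]$. This proves the last claim. ∎

Define
$$Z(B)=\{a\in B^-:[a,b]=0\text{ for all homogeneous }b\in B^+\text{ with }h^+(b)=|b|\}.$$
The elements $b$ here are combinations of monomials in any maximal sequence $x_1,\dots,x_l$ from Proposition 4.1(b). Consequently,
$$Z(B)=B^-\cap\bigcap_i\ker D_{x_i}=(R_{x_l}\cdots R_{x_1}B)^-.\tag{5.1}$$

**Lemma 5.2.** *If $B$ satisfies (F1), then (F2) is equivalent to $Z(B)=\Bbbk[M]$.*

*Proof.* By (5.1) and Proposition 4.1, $Z(B)\ne\Bbbk[M]$ exactly when $Z(B)$ contains a normalized pure element $f$ of sign $-$. Such an $f$ lies in $Z(B)$ exactly when $D_f$ vanishes on $B^+$. Thus $Z(B)=\Bbbk[M]$ is equivalent to (F2) for the sign $-$.

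Suppose this holds. By (F1), $|\mathcal R_-(B)|=|\mathcal R_+(B)|=l$. The $l$ reflections in (5.1) remove all of $\mathcal R_-(B)$. By Lemma 5.1, each removes at most one root. Hence the first removes one, and $D_{x_1}\ne0$ on $B^-$. Since $x_1$ was arbitrary, (F2) holds for $+$. ∎

**Proposition 5.3.** *Let $B$ be full with group $M$, and let $x=e+\lambda t_\alpha$ be pure, as in (3.1). Then $B'=R_xB$ is full. Its group is $M$ if $\lambda=0$, and $M\cap\alpha^\perp$ if $\lambda\ne0$.*

*Proof.* Take the sign to be $+$. Write $N=\ker\partial_\alpha^+$ and $D=D_x$.

We first note how to obtain new slices. Let $y$ be a homogeneous slice of type $(+,\beta)$, with $\beta\neq\alpha$ and $m=m_{\alpha\beta}$. By (3.3), $D^{m+1}y\in B^-$. Suppose that
$$D^{m+1}y=Da\quad\text{for some }a\in B^-.\tag{5.2}$$
We may take $|a|=s_\alpha\beta$. Then $D^my-a$ lies in $B'$, and by (3.3) it is a nonzero multiple of a slice of type $(+,s_\alpha\beta)$.

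**Case $\lambda=0$.** Propositions 3.3 and 4.1 and Lemma 5.1 give admissibility and (F1). By (5.1), $Z(B')=Z(B)$, which gives (F2).

Surjectivity of $D$ on $B^-$ gives (5.2) and a slice of type $(+,-\alpha)$. Slices of sign $-$ are obtained by projection, using the $\partial^-$-stable decomposition $B=B'\oplus eB$.

**Case $\lambda\ne0$.** Now $\alpha\in M$. Put $t=t_\alpha$ and $M'=M\cap\alpha^\perp$, so $\theta_{M'}=s_\alpha\theta_M=\theta_Ms_\alpha$. Grade $B$ by
$$\nu(a)=\frac{(\alpha,|a|+\operatorname{wt}a)}{(\alpha,\alpha)}.$$
Then $\nu(t)=1$, $\nu(e)=2$, and the $\partial^-$ preserve $\nu$. We have
$$D=D_0+D_e,\qquad D_0a=\lambda\bigl(1-q^{-\nu(a)(\alpha,\alpha)}\bigr)at.\tag{5.3}$$
In particular $(B')^0=\Bbbk[M]\cap\ker D=\Bbbk[M']$.

*Structure of $B'$.* Let $Y$ be one of the algebras $N$, $N\cap B^+$ or $B^-$. Write $Y_r$ for its $\nu$-components and $Y_{\ge r}=\bigoplus_{j\in\mathbb N}Y_{r+j}$, where $0\in\mathbb N$.

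The operator $D_e$ is locally nilpotent on $Y$ and commutes with right multiplication by $t$ up to a scalar. The map $D_0:Y_{\geq1}\to Y_{\geq2}$ is bijective, and so $D_0^{-1}D_e$ is locally nilpotent on $Y_{\geq1}$. Hence
$$D:Y_{\geq1}\to Y_{\geq2}\text{ is bijective},\qquad D(Y_{\geq0})\subset Y_{\geq2}.\tag{5.4}$$

By (5.4), each $a\in Y_0$ has a unique lift $\tilde a\in a+Y_{\geq1}$ killed by $D$. These lifts exhaust $Y\cap\ker D$. Indeed, by (5.3), the lowest component of a nonzero kernel element in any class modulo $\mathbb Z$ must have $\nu=0$.

Since $D(t^{-1})\in\Bbbk^\times$, Lemma 3.1 gives
$$Y\cap B'=\bigoplus_{r\geq0}t^{-r}\widetilde{Y_0}.\tag{5.5}$$
Lifting preserves degree and $M'$-height, because $x$ is homogeneous for both.

*Proof of (F1).* The PBW generators of $B^-$ from Proposition 4.1 have $\nu=0$. Since $(B')^-=\widetilde{(B^-)_0}$, we get $\mathcal R_-(B')=\mathcal R_-(B)$.

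Choose PBW generators $x_1=e,x_2,\dots,x_l$ of $B^+$, of degrees $\beta_i$. Then $\nu(x_i)=2(\alpha,\beta_i)/(\alpha,\alpha)$ is an integer. Put $x_i'=x_it^{-\nu(x_i)}$.

The ordered monomials in $x'_2,\dots,x'_l$ form a $\Bbbk[M']$-basis of $(N\cap B^+)_0$. Each $x_i'$ has degree and $M'$-height $s_\alpha\beta_i$. The element $t^{-1}$ has degree and $M'$-height $-\alpha$. By (5.5), $\mathcal R_+(B')=s_\alpha\mathcal R_+(B)$. These two formulas are (F1) for $B'$.

*Proof of (F2).* Let $a\in Z(B')$ have fixed degree. The equation $[a,t^{-1}]=0$ says that $\nu(a)=0$. Then $Da=0$ gives $[a,e]=0$.

For $i\geq2$, the lowest $\nu$-component of $[a,\widetilde{x_i'}]=0$ gives $[a,x_i']=0$, and hence $[a,x_i]=0$. Thus $a\in Z(B)=\Bbbk[M]$. Since $\nu(a)=0$, we get $a\in\Bbbk[M']$. Apply Lemma 5.2.

*Proof of (F3).* A multiple of $t^{-1}$ is a slice of type $(+,-\alpha)$. The slice $y$ in (5.2) has $\nu(y)=-m$. So $D^my\in N_{\geq0}$ and $D^{m+1}y\in(B^-)_{\geq2}$. Now (5.4) gives (5.2).

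Finally, (5.5) gives by triangularity
$$B=B'\oplus\Bigl(\bigoplus_{r\notin-\mathbb N}N_r\Bigr)\oplus eB.$$
All three summands are $\partial^-$-stable. Projection to $B'$ gives the slices of sign $-$. ∎

## 6. Terminal subalgebras of a full algebra

Let $B$ be full with group $M=Q\cap\mathbb QM$, and let $L\subset M$. Mixed elements and $\bar\alpha$ refer to $L$. In this section, an unqualified height means $h_M^+$.

Put $\varphi=\theta_M\theta_L$. This is an orthogonal involution whose $(-1)$-eigenspace is $\mathbb QM\cap L^\perp$.

When they exist, let $\hat e_\alpha$ be the normalized pure element of type $(+,\alpha)$, and let $\hat f_\alpha$ be $t_{\alpha-\bar\alpha}$ times the normalized pure element of type $(-,\bar\alpha)$. Both have degree $\alpha$. Their heights are $\alpha$ and $\varphi\alpha$.

If $\beta=-\varphi\alpha$ lies in $\Pi_+$, then $\theta_M\beta=\bar\alpha\in\Pi_-$. So $\hat e_\beta$ exists by (F1). In this case we use Lemma 5.1 to rescale $\hat f_\alpha$ so that
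$$[\hat f_\alpha,\hat e_\beta]=(q_\alpha^{-2}-1)t_{\alpha+\beta}.\tag{6.1}$$

**Lemma 6.1.** *Let $\alpha$ satisfy (4.1).*

(a) *If $\varphi\alpha=\alpha$, there is exactly one mixed element $b_\alpha$. It has height $\alpha$.*

(b) *If $\varphi\alpha\neq\alpha$, mixed elements exist if and only if $\theta_M\alpha\in P_-$ and $\theta_M\bar\alpha\in P_+$. They are then exactly*
$$b_\alpha=\hat e_\alpha+c_\alpha\hat f_\alpha+\sigma_\alpha t_\alpha,\qquad c_\alpha\neq0,\quad \sigma_\alpha=0\text{ unless }\varphi\alpha=-\alpha.$$

*Proof.* Decompose a mixed element by height. The $\partial^+$ kill all components except that of height $\alpha$. The $\partial^-$ kill all except that of height $\varphi\alpha$.

The remaining components lie in $B^0$, so they contribute a multiple of $t_\alpha$. This can be nonzero exactly when $\alpha\in M$ and $h_L^+(t_\alpha)=\alpha$, that is, when $\varphi\alpha=-\alpha$. Part (b) now follows from (F1).

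In (a), $\theta_M\alpha=-\bar\alpha$. By (F3), there is a slice $b$ of type $(+,\alpha)$ and height $\alpha$. Each $\partial_\gamma^-b\in B^-$ has $h_M^-=\bar\alpha-\gamma$. It therefore vanishes for $\gamma\ne\bar\alpha$, and is a multiple of $t_{\alpha-\bar\alpha}$ for $\gamma=\bar\alpha$.

This multiple is nonzero, since $\alpha\notin\mathcal R_+(B)$. So $b$ is mixed. The difference of two mixed elements lies in $B^-$ and has $h_M^-=\bar\alpha$. It vanishes since $\bar\alpha\notin\mathcal R_-(B)$. ∎

**Proposition 6.2.** *Let $b_\alpha,b_\beta$ be mixed, with $\alpha\ne\beta$ and $m=m_{\alpha\beta}$. Then $S=S_{\alpha\beta}(b_\alpha,b_\beta)$ vanishes except possibly in the following cases.*

1. *If $\varphi\alpha=-\beta$ and $m=0$, then $S=0$ exactly when $c_\alpha=c_\beta$.*
2. *If $\varphi\alpha=-\alpha-\beta$ and $m=1$, then $S\ne0$.*
3. *If $\varphi\alpha=-\alpha$, $\varphi\beta=-\beta$ and $m$ is odd, then $S=0$ exactly when the equation in (P2) holds.*

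*Proof.* By (3.3), the $\partial^+$ kill $S$. Likewise, the $\partial^-$ kill
$$S_{\alpha\beta}(t_{\bar\alpha-\alpha}b_\alpha,\;t_{\bar\beta-\beta}b_\beta).$$
This is a unit of $\Bbbk[L]$ times $S$, because $(\alpha-\bar\alpha,\beta)=(\beta-\bar\beta,\alpha)$. Thus $S\in B^0$, and only terms of height zero contribute. Put $v=q_\alpha$.

**Suppose $\varphi\alpha\ne-\alpha$.** The heights of the terms of $S$ are $i\alpha+j\varphi\alpha+\eta$, with $i+j=m+1$ and $\eta\in\{\beta,\varphi\beta,0\}$. Height zero is impossible for $\eta=0$. After applying $\varphi$ if necessary, it requires
$$\beta+i\alpha+j\varphi\alpha=0.$$
Since $\varphi\alpha=-\theta_M\bar\alpha$ is a root, comparing coefficients of $\beta$ gives $j=1$. Hence $-\varphi\alpha=\beta+m\alpha=s_\alpha\beta$. So $\alpha$ and $\beta$ have equal length, and $m\le1$. These are cases 1 and 2.

In case 1, (6.1) gives
$$S=c_\beta[\hat f_\beta,\hat e_\alpha]-c_\alpha[\hat f_\alpha,\hat e_\beta]=(c_\beta-c_\alpha)(v^{-2}-1)t_{\alpha+\beta}.$$

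In case 2, $\varphi^2=1$ gives $\varphi\beta=\beta$. Write $e=\hat e_\alpha$, $f=\hat f_\alpha$ and $u=[b_\beta,e]$. The element $[f,e]$ lies in $B^0$ and has height $-\beta$, so it is zero. Therefore
$$S=c_\alpha\bigl([[b_\beta,e],f]+[[b_\beta,f],e]\bigr)=-c_\alpha(v+v^{-1})[f,u].$$

By (3.3), $u\ne0$. The $\partial^-$ kill $u$, since they send $b_\beta$ into $B^0\subset\ker D_e$. Thus $u\in(R_eB)^+$. Its degree and height are $\alpha+\beta\in s_\alpha\Pi_+$, so it is a multiple of a normalized pure element of $R_eB$.

Also $f\in(R_eB)^-$ has height $-\alpha-\beta$, and $\theta_M(\alpha+\beta)=\bar\alpha\in\Pi_-$. Since $R_eB$ is full, Lemma 5.1 gives $[f,u]\ne0$.

**Suppose $\varphi\alpha=-\alpha$.** Neither $\beta$ nor $\varphi\beta$ is a multiple of $\alpha$. Only the summand $\sigma_\beta t_\beta$ of $b_\beta$ can contribute, so we may assume $\varphi\beta=-\beta$. Since $S\in B^0$ for every value of $\sigma_\beta$, we have
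$$S=\sigma_\beta S_{\alpha\beta}(b_\alpha,t_\beta),\qquad S_{\alpha\beta}(b_\alpha,t_\beta)=\rho\,t_{(m+1)\alpha+\beta}$$
for a scalar $\rho$.

Here $\bar\alpha=\alpha$. By Lemma 3.1, the monomials $\hat e_\alpha^i\hat f_\alpha^jt_\mu$, $\mu\in M$, are linearly independent. By (6.1), they span a subalgebra. It has a homomorphism over $\Bbbk[M]$ to $\Bbbk[X^{\pm1}]\rtimes M$, given by
$$\hat e_\alpha\mapsto Xt_\alpha,\qquad\hat f_\alpha\mapsto X^{-1}t_\alpha,\qquad\text{where }t_\mu X=q^{-(\mu,\alpha)}Xt_\mu.$$
Thus $b_\alpha\mapsto g(X)t_\alpha$, where $g(X)=X+\sigma_\alpha+c_\alpha X^{-1}$.

Every term of the Serre polynomial except $t_\beta b_\alpha^{m+1}$ has left factor $g(X)$. Evaluating at a root $X_0$ of $g$ in $\overline\Bbbk$ gives
$$\rho=\prod_{i=0}^mg(v^{m-2i}X_0).$$
For even $m$ this is zero. For odd $m$, pair the factors using
$$g(aX_0)g(a^{-1}X_0)=(2-a-a^{-1})\bigl(\sigma_\alpha^2-(2+a+a^{-1})c_\alpha\bigr).$$
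The first factor is nonzero for $a=v^j$, $j>0$. This proves case 3. ∎

## 7. Proof of the Main Theorem

Fix $L$. By Lemma 2.1, we must classify the differential subalgebras of $\mathcal H$ that are admissible with group $L$.

Given $w_\pm$, put $l=\ell(w_+)$ and $n=l+\ell(w_-)$. Let $\beta_1,\dots,\beta_l$ and $\beta_{l+1},\dots,\beta_n$ enumerate $\operatorname{Inv}(w_+)$ and $\operatorname{Inv}(w_-)$ in the orders given by the fixed reduced expressions.

A *path* for $(w_+,w_-)$ is a sequence
$$B_0=\mathcal H,\qquad B_i=R_{x_i}B_{i-1}\quad(1\le i\le n),\qquad\text{with }\Bbbk[L]\subset B_n^0.$$
Here $x_i\in B_{i-1}$ is pure, of type $(+,\beta_i)$ for $i\le l$ and $(-,\beta_i)$ for $i>l$. By Proposition 5.3, all $B_i$ are full.

### Step 1. Paths correspond to pairs $(\Theta,\lambda)$ satisfying (C1)

Write $x_i$ as the normalized pure element of $B_{i-1}$ plus $\lambda_it_{\beta_i}$. Put
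$$\Theta_i=\{\beta_j:j\le i,\ \lambda_j\ne0\},\qquad\Theta=\Theta_n.$$
The group of $B_i$ is $M_i=Q\cap\Theta_i^\perp$. By (3.1), $\lambda_i\neq0$ is allowed exactly when $\beta_i\perp\Theta_{i-1}$. Thus $\theta_{M_i}=s_{\Theta_i}$, and $L\subset M_n$ means $\Theta\perp L$.

We must determine when the required pure elements exist. If $B_i$ has shape $(u_+\Pi,u_-\Pi)$, put $z_i=u_+^{-1}s_{\Theta_i}u_-$. Then $z_0=1$ and $z_n=z$. Let $s$ be the simple reflection used at step $i$.

If $\lambda_i=0$, then $z_i=sz_{i-1}$ for $i\le l$, and $z_i=z_{i-1}s$ for $i>l$. By (F1), the pure element exists exactly when this step increases length.

If $\lambda_i\neq0$, then $z_i=z_{i-1}$ and $s_{\Theta_{i-1}}\beta_i=\beta_i$. By (F1), the pure element always exists for $i\le l$. For $i>l$ it exists exactly when $\beta_i\notin\operatorname{Inv}(w_+)$.

These conditions say precisely that $\ell(z)=n-|\Theta|$, and that each $\gamma\in\Theta$ receives its nonzero scalar $\lambda_\gamma$ at its first occurrence in $\beta_1,\dots,\beta_n$.

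### Step 2. Terminal subalgebras at the end of a path

The algebra $B_n$ has shape $(w_+\Pi,w_-\Pi)$. Its involution from §6 is
$$\varphi=s_\Theta\theta_L=w_+\vartheta w_+^{-1}.$$
Write the index set of Proposition 4.2 as $I=w_+J$, so $\bar I=w_-\tau J$.

Condition (4.1), together with $\bar I\subset\Phi^+$, is (C2). The existence condition in Lemma 6.1 is (C3). By Proposition 6.2, the Serre relations amount to (C4), (P1) and (P2).

Thus the triples $(J,c,\sigma)$ satisfying these conditions correspond bijectively to the terminal subalgebras $A_n\subset B_n$ with group $L$ and $\bar I\subset\Phi^+$.

### Step 3. Construction of $C$

Given a path and such an $A_n$, define
$$A_{i-1}=\bigoplus_{r\ge0}x_i^rA_i,\qquad C=A_0.\tag{7.1}$$
By Proposition 3.2(c), $A_i$ is a differential subalgebra of $B_i$, and $R_{x_i}A_{i-1}=A_i$.

If $A_i^+=\Bbbk[L]$, then forgetting $\partial^+$ makes $A_i$ a one-sided admissible algebra. Denote its root set by $\mathcal T(A_i)$. We claim that for $l\le i\le n$,
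$$A_i^+=\Bbbk[L],\qquad\mathcal T(A_i)=\{\beta_{i+1},\dots,\beta_n\}\sqcup\Phi^+_{\bar I}.\tag{7.2}$$

For $i=n$ this is Proposition 4.2. If it holds for $i>l$, then $\mathcal T(A_i)\subset\Phi^+$ does not contain $-\beta_i$. The one-sided forms of Propositions 3.3(b) and 4.1 give (7.2) for $i-1$, and show that $x_i$ is normalized in $A_{i-1}$. The two-sided Proposition 4.1 now gives $\mathcal R_-(A_l)=\operatorname{Inv}(w_-)$.

For $i\le l$, we similarly prove by descending induction that $A_i$ is admissible with group $L$, and
$$\mathcal R_+(A_i)=\{\beta_{i+1},\dots,\beta_l\}.$$
This set does not contain $-\beta_i$, so Proposition 3.3(b) applies at each step.

Hence $C$ is admissible with group $L$, $\mathcal R_+(C)=\operatorname{Inv}(w_+)$, and every $x_i$ is normalized in $A_{i-1}$.

### Step 4. Every $C$ arises exactly once

Let $A_0=C$ be admissible with group $L$. Define $w_+$ by $\mathcal R_+(C)=\operatorname{Inv}(w_+)$.

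By Proposition 4.1, we can reflect successively at the unique normalized pure elements $x_i\in A_{i-1}$ of type $(+,\beta_i)$, for $i\le l$. Reflect the ambient algebra at the same elements. We obtain $A_l\subset B_l$ with $A_l^+=\Bbbk[L]$.

Define $w_-$ by $\mathcal R_-(A_l)=\operatorname{Inv}(w_-)$, and continue with the sign $-$. By Proposition 3.2(b), $A_i^+=\Bbbk[L]$ persists. We obtain a path and a terminal subalgebra $A_n\subset B_n$ with group $L$.

Propositions 4.1 and 4.2 give (7.2). Since $\mathcal T(A_l)\subset\Phi^+$, it follows that $\bar I\subset\Phi^+$. Proposition 3.3(a) shows that $C$ is recovered by (7.1).

By Step 3, this procedure applied to a constructed algebra returns its original $w_\pm$, path and $A_n$. The two procedures are therefore mutually inverse. The PBW decomposition follows from (7.1) and Proposition 4.2. ∎

## 8. Special cases

**The Borel part.** We have $C\subset U^{\geq0}$ exactly when $w_-=1$ and $J=\emptyset$. Then $\Theta\subset\operatorname{Inv}(w_+)\cap L^\perp$ is an orthogonal set with $\ell(s_\Theta w_+)=\ell(w_+)-|\Theta|$. This is the case classified in [HK1]. Taking $L=Q$ leaves only $w_+\in W$, which is Kharchenko's conjecture.

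**The homogeneous case.** For $L=Q$ we have $\Theta=\emptyset$ and $\vartheta=1$, and there are no parameters. Let $w_J$ be the longest element of $W_J$. Put $x=z^{-1}w_J$ and $K=\tau J=xJ$. Then
$$\operatorname{Inv}(z^{-1})=\operatorname{Inv}(x)\sqcup\Phi_K^+.$$
The conditions become $K\subset\Pi\cap x\Pi$ and $\operatorname{Inv}(w_-^{-1})\subset\operatorname{Inv}(x)$. The triples $(x,w_-,K)$ are exactly those of [HK2].

**Symmetric pairs.** A *generalized Satake diagram* [RV] consists of $X\subset\Pi$ and a diagram automorphism $\tau$ with $\tau^2=1$ and $\tau|_X=-w_X|_X$, such that $\theta=-w_X\tau$ never satisfies $\theta\alpha=-\alpha-\beta$ for simple roots with $m_{\alpha\beta}=1$.

**Corollary.** *The data with $J=\Pi$ are exactly $(L,w_X,1,\emptyset,\Pi)$, where $(X,\tau)$ is a generalized Satake diagram and $(1+\theta)Q\subset L\subset Q^\theta$.*

*Proof.* By (C2), $\tau$ is a diagram automorphism and $w_-=1$. Any $\gamma\in\Theta$ satisfies $\theta_L\gamma=-\gamma$, so $w_+^{-1}\gamma=\tau^{-1}\gamma>0$. This contradicts $\gamma\in\operatorname{Inv}(w_+)$. Hence $\Theta=\emptyset$.

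Let $X$ be the set of simple roots fixed by the involution $\vartheta$. By (C3), $-w_X\vartheta=w_Xw_+^{-1}\tau$ sends $\Pi$ into $\Phi^+$. Thus $w_+=w_X$.

Since $\vartheta$ commutes with $w_X$, we get $\tau^2=1$, $\tau|_X=-w_X|_X$ and $\theta_L=\vartheta=\theta$. Condition (C4) is the remaining condition on the diagram, and (C2) gives the condition on $L$. Conversely, these tuples satisfy (C1)–(C4) directly. ∎

In this case, (P1) corresponds to the usual restriction on the parameters of quantum symmetric pairs [Ko]. After rescaling, (P2) is the constraint that appears conjecturally in connection with the reflection equation in [RV, §1.1].

**Rank one.** For $\mathfrak{sl}_2$ and $L=0$, the theorem gives $\Bbbk$, the algebras generated by one of
$$e+\lambda t_\alpha,\qquad f+\lambda t_\alpha,\qquad e+cf+\sigma t_\alpha\qquad(\lambda,\sigma\in\Bbbk,\ c\in\Bbbk^\times),$$
and a one-parameter family with $w_+=w_-=s_\alpha$ and $\Theta=\{\alpha\}$. The last family consists of the quantum Weyl algebras of [LV]. For $L\ne0$, it gives $\Bbbk[L]$, $\Bbbk[L]\langle e\rangle$ and $\Bbbk[L]\langle f\rangle$, and also $\Bbbk[L]\langle e,f\rangle$ when $2\alpha\in L$.
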